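\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\F}{\mathbb F_3}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Three-letter words and a short, computer-free proof\\ for the caps of sizes $1104$ and $5744$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Holden constructed caps of size $1104$ in $\F^9$ and $5744$ in $\F^{11}$,
and checked by computer that two layers of the first are linearly
equivalent to the FunSearch $512$-cap. We give a short, self-contained
proof of the whole theorem. The $1104$-cap is described by five
three-letter words and their cyclic shifts. One parity argument on these
words yields both caps, and a sum-and-difference substitution gives the
FunSearch equivalence by hand.
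\end{abstract}

\section{Introduction}

A \emph{line} in $\F^d$ is a set of three distinct points with sum zero,
and a \emph{cap} is a set containing no line. Three points with sum zero
either coincide or form a line. Let $r_3(\F^d)$ be the largest size of a cap.

Hill's construction \cite{hill} gives a $112$-cap in $\F^6$, Calderbank
and Fishburn \cite{cf} found a $236$-cap in $\F^7$, and FunSearch
\cite{fun} found a $512$-cap in $\F^8$. In dimensions $9$ and $11$,
Holden \cite{holden} recently improved the bounds $1082$ (from
\cite{survey}) and $5504$ \cite{kara} with the following sets.

Write $123$ for the support $\{1,2,3\}$, and so on. Let $P\subseteq\F^6$
consist of the $80$ vectors whose support is one of
\begin{equation}\label{eq:triples}
 123,\ 124;\qquad 345,\ 346;\qquad 156,\ 256;\qquad 135,\ 146,\ 236,\ 245.
\end{equation}
Define $P'$ in the same way from the ten complementary supports. Let $Q$
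consist of the $32$ vectors in $\{\pm1\}^6$ with coordinate product $1$,
and let $E_6=\{\pm e_1,\dots,\pm e_6\}$. As in \cite{small}, put
\[
 H=P\cup Q,\qquad
 K_{236}=(\{1\}\times H)\cup(\{0\}\times E_6)\cup(\{-1\}\times(P'\cup Q)).
\]
In $\F^4$, let $F_0=\{\pm e_1,\dots,\pm e_4\}$, and for $1\le i\le4$ let
$F_i$ consist of the eight vectors whose only zero is in position $i$.
Let $d_0,\dots,d_4$ be $(0,0),(1,0),(0,1),(1,1),(1,-1)$, and let
$W=P\cup\{\pm1\}^6$. Holden's sets are
\begin{align*}
 K&=\bigcup_{i=0}^4\{(t,z,v)\in\F\times\F^4\times\F^4:\
          z\in F_i,\ (t,v,d_i)\in K_{236}\},\\
 L&=\{(x_1,x_2,x_4,x_5,x_6,a):\ x\in H,\ a\in W,\
          a_1a_2\cdots a_6=x_3+x_4+x_5-1\}.
\end{align*}

\begin{theorem}[Holden]\label{thm:main}
The sets $K\subseteq\F^9$ and $L\subseteq\F^{11}$ are caps of sizes $1104$
and $5744$. The layers $t=1,0,-1$ of $K$ have sizes $512,80,512$, and both
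outer layers are linearly equivalent to the FunSearch cap. In particular,
$r_3(\F^9)\ge1104$ and $r_3(\F^{11})\ge5744$.
\end{theorem}

\paragraph{What is new.}
The only earlier proof we know is Holden's. It quotes the fact that $H$ is
a cap, deduces that $K_{236}$ is a cap, and reaches $K$ through a general
lifting theorem and $L$ through a substitution lemma. The FunSearch
equivalence is verified there by a program that tests all $3^8$ vectors.

We replace this chain by one statement, Proposition~\ref{prop:main}, whose
proof is a pigeonhole argument followed by a parity count. It applies to
$K$ directly and gives $L$ in a few lines. The caps of Hill and of
Calderbank--Fishburn come out as consequences, so they are not needed as
inputs. The computer check becomes an eight-row table. We take only
definitions from the literature.

Indexing product sets by words goes back to Calderbank--Fishburn \cite{cf}
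and Edel \cite{edel}; see also \cite{tyrrell}. We keep two ideas of Holden's
and prove both below: the description of the lines in $F_0\cup\dots\cup F_4$
in Lemma~\ref{lem:local}, and the recovery of the deleted coordinate $x_3$
in the argument for $L$.

\section{Five words}\label{sec:words}

Let $Z=F_0\cup\dots\cup F_4$. Give each vector of $\F^2$ and of $Z$ a
\emph{label}:
\[
\begin{array}{lccccc}
\toprule
\text{label} & 0 & A^+ & A^- & D^+ & D^-\\
\midrule
\text{in }\F^2 & (0,0) & \pm(1,0) & \pm(0,1) & \pm(1,1) & \pm(1,-1)\\
\text{in }Z & F_0 & F_1 & F_2 & F_3 & F_4\\
\bottomrule
\end{array}
\]
A label has a \emph{letter}, which is $0$, $A$ (axis) or $D$ (diagonal).
A nonzero label also has a \emph{sign}.

Let $Y$ be either $\F^2$ or $Z$. A point $p$ of
$\F\times\F^2\times\F^2\times Y$ consists of a \emph{layer} $t\in\F$ and
three \emph{slots}. The letters of the slots form the \emph{word} of $p$.
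If the word has no $0$, let $\sigma(p)$ be the product of the three signs.
Let $S(Y)$ be the set of points allowed by the following table.
\begin{equation}\label{eq:words}
\begin{array}{lccccc}
\toprule
\text{word, up to cyclic shift} & A00 & DA0 & AD0 & AAA & DDD\\
\midrule
\text{layer }t & 0 & 1 & -1 & \sigma(p) & 1\text{ or }{-1}\\
\bottomrule
\end{array}
\end{equation}
Define $f\colon S(Y)\to\F$ by $f(p)=\sigma(p)$ if the word of $p$ is $DDD$,
and $f(p)=0$ otherwise.

Cut $x\in\F^6$ into the slots $(x_1,x_2),(x_3,x_4),(x_5,x_6)$. The four
groups in \eqref{eq:triples} then give exactly the words $DA0$, $0DA$,
$A0D$, and $AAA$ with $\sigma=1$. Complementing supports exchanges $0$ with
$D$ and $A^+$ with $A^-$, so $P'$ gives the shifts of $AD0$, and $AAA$ with
$\sigma=-1$. The set $Q$ gives $DDD$ with $\sigma=1$, and $E_6$ gives the
shifts of $A00$. Since $F_i$ has the same label as $d_i$, we obtain
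\begin{equation}\label{eq:K}
 K_{236}=\{p\in S(\F^2):f(p)\ne-1\},\qquad K=\{p\in S(Z):f(p)\ne-1\},
\end{equation}
where the slots of $(t,z,v)$ are $(v_1,v_2)$, $(v_3,v_4)$ and $z$.

\section{The cap property}

\begin{lemma}\label{lem:local}
Let three vectors, all in $\F^2$ or all in $Z$, have sum zero.
\begin{enumerate}
\item[(a)] If one has the letter $0$, the other two have the same letter.
Hence some two of the three letters always agree.
\item[(b)] If two have the same nonzero letter, their signs differ exactly
when the third has the other nonzero letter.
\item[(c)] If all three have the same letter, they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for equal vectors. It therefore suffices to show that the
labels on a line are either $0,\lambda,\lambda$ with $\lambda\ne0$, or three
different nonzero labels.

A line in $\F^2$ is either $\{0,q,-q\}$ or contains neither $0$ nor a pair
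of opposite vectors, as required. Suppose a line in $Z$ contains $\pm e_j$.
The supports of its other two points differ at most in $j$ and have odd
size, so they are equal. These two points are neither equal nor opposite,
so their support has size three and they lie in one $F_i$ with $i\ge1$.
Finally, suppose a line in $Z$ misses $F_0$. If two of its points lay in one
$F_i$, so would the third, but the cube $F_i$ contains no line.
\end{proof}

\begin{proposition}\label{prop:main}
On every line in $S(Y)$, the function $f$ takes all three values $0,1,-1$.
\end{proposition}

\begin{proof}
Let $\{p,p',p''\}$ be a line. Its layers $t,t',t''$ are all equal or all
different. Call a word \emph{outer} if it occurs in layer $1$ or $-1$. The
letters of an outer word are all equal or all different, so any two of them
determine the third. Thus two different outer words agree in at most one slot.

\smallskip\noindent
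\emph{Step 1: exactly two of the three words are equal.}
If all three were equal, then by (c) the points would differ only in their
layers, but no word occurs in all three layers. Suppose instead that the
three words are different.
\begin{itemize}
\item If the layers are all different, the word in layer $0$ has two zeros.
By (a), the two outer words agree in those two slots, which is impossible.
\item If the layers are all $0$, the words are $A00,0A0,00A$, contrary to (a).
\item Let the layers be all $1$ or all $-1$. By (a), in each of the three
slots some pair of words agrees. No pair agrees twice, so all three pairs
agree somewhere. But two of the words are both constant, or both shifts of
one word with three different letters, and these two agree nowhere.
\end{itemize}

\noindent
\emph{Step 2: the repeated word is $DDD$.}
Let $p,p'$ have the word $w$, and let $p''$ have the word $w''\ne w$.
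\begin{itemize}
\item If $w$ contains a $0$, it occurs in only one layer, so $t=t'=t''$.
By (a), $w''$ has a $0$ wherever $w$ does. No other word of that layer has
this property.
\item If $w=AAA$, then (b) gives $tt'=\sigma(p)\sigma(p')=(-1)^k$, where
$k$ is the number of $D$'s in $w''$. If $t\ne t'$, then $t''=0$, so $k=0$.
If $t=t'$, then $w''$ is an outer word other than $AAA$, so $k$ is odd.
Both conclusions contradict $tt'=(-1)^k$.
\end{itemize}
So $w=DDD$ and $f(p'')=0$. Every word in \eqref{eq:words} other than $DDD$
has an odd number of $A$'s. Hence (b) gives $\sigma(p')=-\sigma(p)$, that
is, $\{f(p),f(p')\}=\{1,-1\}$.
\end{proof}

\paragraph{$K$ is a cap.}
By \eqref{eq:K}, $f$ omits the value $-1$ on $K$, so $K$ contains no line.
The same holds for $K_{236}$, and hence for its layer $H$.

\paragraph{$L$ is a cap.}
The set $W$ is layer $1$ of $S(\F^2)$, and on it $f(a)=a_1a_2\cdots a_6$.
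A point of $L$ therefore determines its deleted coordinate:
\begin{equation}\label{eq:x3}
 x_3=f(a)+1-x_4-x_5 .
\end{equation}
Let three points of $L$ have sum zero. Their vectors $a$ coincide or form a
line, and in both cases the values $f(a)$ have sum zero. By \eqref{eq:x3},
the three vectors $x\in H$ have sum zero, so they coincide. Then the values
$f(a)$ coincide, and by Proposition~\ref{prop:main} so do the vectors $a$.

\section{The sizes}

The letters $0,A,D$ are carried by $1,4,4$ vectors of $\F^2$ and by
$8,16,16$ vectors of $Z$, with both signs equally frequent. In an outer
layer of $K$, the three shifts contribute $128+64+64$ points, and each
constant word contributes $4\cdot4\cdot16/2=128$. The total is $512$.
Layer $0$ has $32+32+16=80$ points. Thus $|K|=1104$.

For $L$, we count the $x\in H$ with $x_3+x_4+x_5=1$. The proportion of
vectors in $\{\pm1\}^k$ with sum $1\in\F$ is $\frac12,\frac14,\frac38$ for
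$k=1,2,3$. The set $345$ meets six of the supports \eqref{eq:triples} in
one position, meets $135,245,346$ in two, and meets itself in three. So $P$
contributes $6\cdot4+3\cdot2+3=33$ points. On $Q$ the triple
$(x_3,x_4,x_5)$ is uniformly distributed over $\{\pm1\}^3$, so $Q$
contributes $32\cdot\frac38=12$. Each of these $45$ points admits $80$
choices of $a$, and each of the other $67$ points of $H$ admits $32$.
By \eqref{eq:x3}, different pairs $(x,a)$ give different points, so
\[
 |L|=45\cdot80+67\cdot32=5744.
\]

\section{The outer layers are FunSearch caps}

Exchange the first two slots, and exchange $z_1$ with $z_2$. The second
operation swaps $A^+$ with $A^-$ in the third slot and fixes the other
labels. Together they turn the shifts of $AD0$ into those of $DA0$, reverse
$\sigma$ on $AAA$, and preserve $\sigma$ on $DDD$. So this coordinate
permutation maps layer $-1$ of $K$ onto layer $1$, which is
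\[
 B=\bigcup_{i=0}^4\{(z,v):z\in F_i,\ (v,d_i)\in H\}.
\]

For $u=(u_0,\dots,u_7)\in\F^8$, let $r(u)$ be the number of $j\in\{1,2,3\}$
with $u_j=u_{8-j}$. The \emph{FunSearch cap} $C$ \cite[Figure 4c]{fun} is
the union of the following four families of $128$ vectors. We have
reordered the lists.
\begin{enumerate}
\item[I.] Full support and $r(u)\ge2$.
\item[II.] Support $0123$, $0125$, $0367$, $0567$;
 or $1346$, $1456$, $2347$, $2457$.
\item[III.] $r(u)=1$, and support
 $0126$, $0127$, $0167$, $0267$, $1246$, $1247$, $1467$, $2467$;
 or $0137$, $0157$, $0236$, $0256$, $1347$, $1457$, $2346$, $2456$.
\item[IV.] $r(u)\le1$, $u_1u_7\ne1$, $u_2u_6\ne1$, and set of zero positions
 $014$, $024$, $046$, $047$; or $126$, $127$, $167$, $267$.
\end{enumerate}
Apply the invertible linear map $u\mapsto(z,v)$ given by
\[
 z=(u_3+u_5,\ u_3-u_5,\ u_4,\ u_0),\qquad
 v=(u_1-u_7,\ u_2-u_6,\ u_1+u_7,\ u_2+u_6).
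\]

Put $U_0=(u_0,u_4)$ and $U_j=(u_j,u_{8-j})$ for $j=1,2,3$, and label these
pairs as in Section~\ref{sec:words}. Then $r(u)$ counts the labels $0$ and
$D^+$ among $U_1,U_2,U_3$. The left side of the table below restates the
four families, with the lists in II--IV split at their semicolons. A letter
without a sign allows both signs, and each row describes $64$ vectors.

The map $(\alpha,\beta)\mapsto(\alpha+\beta,\alpha-\beta)$ exchanges the
letters $A$ and $D$ and preserves signs. It sends $U_1,U_2,U_3$ to
$(v_3,v_1),(v_4,v_2),(z_1,z_2)$, which gives the right side of the table.
\[
\begin{array}{cccc@{\qquad}cl}
\toprule
\text{family} & U_0 & U_1,U_2\text{ in either order} & U_3
 & z\in F_i & \text{support of }(v,d_i)\\
\midrule
\text{I}   & D   & D^+,D^+ & D   & i=1,2 & 345,\ 346\\
           & D   & D^+,D^- & D^+ & i=2   & 146,\ 236\\
\text{II}  & A^+ & A^+,A^+\ \text{ or }\ A^-,A^- & A & i=3
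           & \text{full, with product }1\\
           & A^- & A^+,A^- & A   & i=4   & \text{full, with product }1\\
\text{III} & A   & D^-,A   & 0   & i=0   & 123,\ 124\\
           & A   & D^-,0   & A   & i=3,4 & 156,\ 256\\
\text{IV}  & 0   & D^-,A   & D   & i=0   & 123,\ 124\\
           & D   & A,0     & D^- & i=1   & 135,\ 245\\
\bottomrule
\end{array}
\]
In every row $(v,d_i)\in H$, so $C$ is mapped into $B$. Both sets have $512$
points, so $C$ is mapped onto $B$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
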